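# Macroscopic non-Schwarzschild black holes in higher-derivative theories of gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higher-order corrections to general relativity are usually expected to leave large black holes essentially unique. This paper tests that expectation in the gravity built from $R$, $R^2$, $R^3$ and $R\Box R$, where only microscopic non-Schwarzschild black holes were thought possible. We construct localized $O(4)$-symmetric solutions of the Euclidean field equations and glue them to points of the Schwarzschild horizon. This proves that, at fixed couplings, static and asymptotically flat non-Schwarzschild vacuum black holes exist for every sufficiently large mass. Their scalar curvature has any prescribed number $n\ge2$ of peaks on the horizon, so the number of distinct black holes of a given mass grows without bound. The result covers all but finitely many values of the $R\Box R$ coupling allowed by weak-field stability, provided that the cubic coupling, of either sign, is large enough compared with it.

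## I. Introduction

In general relativity (GR), Israel's theorem singles out the Schwarzschild metric among static and asymptotically flat vacuum black holes [1]. GR is nevertheless regarded as an effective theory, to be corrected by higher-order curvature terms at high energies [2]. It is therefore natural to ask whether uniqueness survives these corrections, at least for black holes much larger than the lengths they introduce.

Rodrigues-da-Silva and Medeiros [3] addressed this question for the action

$$
\frac{M_P^2}{2}\int d^4x\sqrt{-g}\left(R+\frac{R^2}{2\kappa_0}+\frac{\alpha_0R^3}{3\kappa_0^2}-\frac{\beta_0}{2\kappa_0^2}R\Box R\right).\tag{1}
$$

They found that weak-field stability requires $\kappa_0>0$ and $0\le\beta_0<3/4$. For $\alpha_0\le0$, they showed that a static spherical black hole is Schwarzschild whenever $R\le2\kappa_0/(4|\alpha_0|+\beta_0)$ outside the horizon. They left the existence of other solutions open. By extrapolating the weak-field solution, they estimated that any such solution would have a microscopic horizon.

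In quadratic gravity, spherical non-Schwarzschild black holes were found numerically [4], and a computer-assisted existence proof has recently appeared [5]. At sixth order, spherical solutions have been studied through series expansions [6] and through a two-scalar formulation [7]. Static non-spherical black holes are known in theories with additional fields, for example those of Refs. [8,9].

The work closest to our mechanism is that of Gorbunov, Levkov and Maslov [10]. They consider a test scalar field on a fixed Schwarzschild background, and observe that an $O(4)$ bounce centered at a point of the horizon is static. We use this idea, with the curvature itself in the role of the scalar field and with full backreaction.

In this paper we prove the following.

**Theorem.** *There are a constant $C_0$, a finite set $\mathcal E\subset(0,3/4)$, and a positive function $\epsilon(\beta_0)$ on $(0,3/4)\setminus\mathcal E$, constant for small $\beta_0$, with the following property. Fix $\kappa_0>0$ and $\beta_0\in(0,3/4)\setminus\mathcal E$. For all but finitely many $\alpha_0$ with $|\alpha_0|\ge\beta_0/\epsilon(\beta_0)$, for every integer $n\ge2$, and for every sufficiently large $M$, the theory (1) has a static, asymptotically flat vacuum black hole of mass $M$ with a regular nondegenerate horizon. The function $|R|$ attains its maximum at exactly $n$ points of the horizon two-sphere, and*

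$$
\frac{\kappa_0}{|\alpha_0|}<\max|R|\le C_0\frac{\kappa_0}{|\alpha_0|}.\tag{2}
$$

*Different values of $n$ give non-isometric solutions. None is spherically symmetric, and for $n\ge3$ none is axisymmetric.*

In Section II we construct the localized Euclidean solutions and show that they are nondegenerate. In Section III we study static deviations from the Schwarzschild solution, carry out the gluing, and compute the mass. Section IV contains our final comments.

We follow the curvature conventions of Ref. [3] and measure masses as lengths. We work in Euclidean signature until Subsection III C. A function is *rapidly decaying* if it and all its derivatives decay faster than any power, and $\langle x\rangle=(1+|x|^2)^{1/2}$.

## II. Field equations and localized solutions

We take $\sqrt{\beta_0/\kappa_0}$ as the unit of length and write

$$
\beta=\beta_0,\qquad \eta=1/\alpha_0,\qquad \theta=\beta\eta,\qquad V(w)=\tfrac12w^2-\tfrac13w^3 .
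$$

Up to a total derivative, the Lagrangian of (1) is obtained by eliminating the multiplier $q$ from

$$
FR+\beta\eta^2\left(\tfrac12|\nabla w|^2+V+qw\right),\qquad F=1+\eta q.\tag{3}
$$

The vacuum field equations are therefore

$$
R=-\theta w,\qquad q=\Box w-w+w^2,\tag{4}
$$

$$
FG_{\mu\nu}-\nabla_\mu\nabla_\nu F+g_{\mu\nu}\Box F+\frac{\beta\eta^2}{2}\Big[\nabla_\mu w\nabla_\nu w-g_{\mu\nu}\big(\tfrac12|\nabla w|^2+V+qw\big)\Big]=0.\tag{5}
$$

When $F>0$ we may pass to the Einstein frame [11], by setting $F=e^{\eta\psi}$ and $\gamma=Fg$. With $W=F^{-2}(V+qw)$, the equations become

$$
\begin{aligned}
\mathrm{Ric}(\gamma)&=\tfrac12\eta^2\left(3\,d\psi\otimes d\psi-\beta F^{-1}dw\otimes dw-\beta W\gamma\right),\\
3\Delta_\gamma\psi&=-\beta F^{-1}w+\theta\left(2W+\tfrac12F^{-1}|dw|^2\right),\\
\Delta_\gamma w&=\eta\,d\psi\cdot dw+F^{-1}(w-w^2+q).
\end{aligned}\tag{6}
$$

They are analytic in $\eta$, including at $\eta=0$. For $\Phi=(\psi,w)$ they have the form

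$$
\mathrm{Ric}(\gamma)=\mathcal S,\qquad \Delta_\gamma\Phi=A\Phi+\mathcal N,\qquad A=\begin{pmatrix}0&-\beta/3\\1&1\end{pmatrix},\tag{7}
$$

where $\mathcal S$ and $\mathcal N$ vanish to second order in $(\Phi,d\Phi)$. The eigenvalues of $A$ are $\mu_\pm=\frac12\big(1\pm\sqrt{1-4\beta/3}\big)$. They are positive and distinct for $0<\beta<3/4$.

### A. Solutions at infinite cubic coupling

At $\eta=0$ we may take $\gamma$ to be the flat metric of $\mathbb R^4$. With $\psi=\beta\zeta/3$, Eqs. (6) reduce to

$$
-\Delta w+w+\frac\beta3\zeta=w^2,\qquad-\Delta\zeta=w.\tag{8}
$$

We look for radial solutions. It is convenient to allow $0<\beta\le1$ in this subsection.

*Function spaces.* Let $Y^j_\sigma$ consist of the even functions for which $\sup_x\langle x\rangle^\sigma\|S\|_{C^{j,1/2}(B_1(x))}$ is finite, and let $Y=Y_3^2$. For $S\in Y$ define

$$
\zeta=(\Delta^2-\Delta+\beta/3)^{-1}S,\qquad w=K_\beta S\equiv-\Delta\zeta,
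$$

and put $K_0=(1-\Delta)^{-1}$. Then $-\Delta w+w+\beta\zeta/3=S$, so Eq. (8) reads

$$
S=(K_\beta S)^2.\tag{9}
$$

For $\beta>0$ the convolution kernels decay exponentially. Hence $K_\beta:Y^j_\sigma\to Y^{j+2}_\sigma$ is bounded and analytic in $\beta$, and every solution of (9) is rapidly decaying.

For small $\beta$, write $G_\pm=(\mu_\pm-\Delta)^{-1}$. Then

$$
K_\beta=G_+(1-\mu_-G_-),\qquad \beta\zeta/3=\mu_+G_+\,\mu_-G_-S.
$$

The kernel of $\mu_-G_-$ is positive, radially decreasing and of unit integral. It therefore maps $\langle x\rangle^{-3}$ to a function bounded by the Hardy–Littlewood maximal function, which is at most $C\langle x\rangle^{-3}$ in four dimensions. By scaling, it also maps $|x|^{-1}$ to a function bounded by $C\mu_-^{1/2}$. Consequently, uniformly for $0<\beta\le1$,

$$
\|w\|_{Y^4_3}+\beta\|\zeta\|_{Y^4_3}\le C\|S\|_Y,\qquad
\|(K_\beta-K_0)S\|_{Y_0^2}\le C\beta^{1/2}\|S\|_Y.\tag{10}
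$$

In the same way, $K_\beta$ is uniformly bounded in the norm $\sup\langle x\rangle^3|S|$.

We call a solution *nondegenerate* if $1-2wK_\beta$ is invertible on $Y$, which includes non-radial even functions. This operator is a compact perturbation of the identity.

*Small $\beta$.* We use the following classical facts [12,13]. The equation $-\Delta Q+Q=Q^2$ has a unique positive, radial, decaying solution on $\mathbb R^4$. It is strictly decreasing and decays exponentially. Its translates are the maximizers of $\int Q^3$ at fixed $H^1$ norm. The kernel of $-\Delta+1-2Q$ is spanned by the odd functions $\partial_aQ$.

Thus $S=Q^2$ is a nondegenerate solution at $\beta=0$. By (10), the map $S\mapsto(K_\beta S)^2$ differs from $S\mapsto(K_0S)^2$ by $O(\beta^{1/2})$ in $C^1$ on bounded subsets of $Y$. The implicit function theorem gives a curve $\mathcal C_0$ of nondegenerate radial solutions for $0<\beta<\beta_*$. These are the only solutions in a fixed neighborhood of $Q^2$.

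*Positivity.* To continue this curve we use positivity in Fourier space, a device from the theory of solitary waves [14]. With $w=\int e^{ik\cdot x}\hat w\,d^4k$, Eq. (9) is

$$
\omega\hat w=\hat w*\hat w=\hat S,\qquad\omega(k)=k^2+1+\frac{\beta}{3k^2}.\tag{11}
$$

Call a radial solution *positive* if $S\ne0$ and $\hat S\ge0$. Then $\hat S(0)=\int\hat w^2>0$. Moreover, if $\hat S>0$ on a ball about the origin, Eq. (11) makes it positive on the ball of twice the radius. Hence $\hat S>0$ everywhere.

It follows that $|w|$ has its only maximum at the origin, where $w$ has a negative definite Hessian, and that $|\zeta|\le\zeta(0)$. Evaluating (8) at the origin gives

$$
w(0)^2=w(0)+\int k^2\hat w+\frac\beta3\zeta(0).\tag{12}
$$

In particular $w(0)>1$, so a limit of positive solutions is positive.

The solution $Q^2$ is positive. Indeed, replacing $\hat Q$ by $|\hat Q|$ preserves the $H^1$ norm and does not decrease $\int Q^3$. The result is an even maximizer, so it equals $Q$.

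Positivity is also an open condition. Let solutions $(\beta_i,S_i)$ converge to a positive one, possibly with limit $\beta=0$. By (10), $\|\hat w_i\|_{L^1}\le C$ and $S_i=w_i^2$ converges in $L^1$, so $\hat S_i$ converges uniformly. For any $\Lambda$, the negative part $z_i$ of $\hat w_i$ is therefore eventually supported in $|k|\ge\Lambda$. Equation (11) gives $\omega z_i\le2|\hat w_i|*z_i$, whence

$$
\Lambda^2\|z_i\|_{L^1}\le2C\|z_i\|_{L^1}.
$$

For large $\Lambda$ this forces $z_i=0$. Thus $\mathcal C_0$, and any connected set of radial solutions containing it, consists of positive solutions.

*A priori bound.* Let $z\ge0$ be bounded, with compact support away from $k=0$. Multiply the inequality

$$
2z(k)z(k')\le z(k)^2\frac{\hat w(k')}{\hat w(k)}+z(k')^2\frac{\hat w(k)}{\hat w(k')}
$$

by $\hat w(k-k')$ and integrate. By (11), every positive solution satisfies

$$
\int z\,(\hat w*z)\le\int\omega z^2.\tag{13}
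$$

Taking for $z$ the indicator function of a ball of radius $2\Lambda$ centered at distance $4\Lambda$ from the origin, we get

$$
\int_{|k|\le\Lambda}\hat w\le C\Lambda^2\qquad(\Lambda\ge1).\tag{14}
$$

We shall use the fact that the spherical mean $j(|k||x|)$ of $e^{ik\cdot x}$ tends to zero as $|k||x|\to\infty$. Hence the Fourier transform of a finite radial measure tends at infinity to the atom of that measure at $k=0$.

Suppose that $\lambda_i=w_i(0)\to\infty$ along a sequence of positive solutions, and set $v_i(x)=\lambda_i^{-1}w_i(\lambda_i^{-1/2}x)$. By (12), the correspondingly rescaled term $\beta_i\zeta_i/(3\lambda_i^2)$ is bounded by one. Its Laplacian tends to zero. A subsequence therefore converges locally to a solution of

$$
-\Delta v=v^2-\text{const},\qquad v(0)=1.
$$

The probability measures $\hat v_i$ have bounded second moments, again by (12). By (14), their limit has no atom at the origin. So $v\to0$ at infinity, and the constant must vanish. Then $v$ is a positive solution of $-\Delta v=v^2$ on $\mathbb R^4$, and no such solution exists [15]. We conclude that $w(0)\le C$ for all positive solutions.

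*Compactness.* Take positive solutions with $\beta_i\to\beta\in[0,1]$. By (12), a subsequence of the measures $\hat w_i$ converges without loss of mass. Let $b$ be the atom of the limit at the origin. The local limit $w$ of the $w_i$ tends to $b$ at infinity. We claim that $b=0$.

If $\beta>0$, this follows from the bound $\beta_i\int\hat w_i/k^2\le C$ contained in (12).

If $\beta=0$, the functions $\beta_i\zeta_i/3$ converge locally to a constant $z_0\ge0$, and the limit equation gives $b^2-b=z_0$. Applying (13) with $z$ supported in $0<|k|<\delta$ gives $b\le1+\delta^2$ for every $\delta>0$. Hence $z_0=0$ and $b\in\{0,1\}$. Also $w=K_0w^2>0$.

Suppose that $b=1$. Denoting radial derivatives by primes, consider

$$
e_i=\tfrac12w_i'^2-V(w_i)-\tfrac13\beta_i\zeta_iw_i,\qquad
e_i'=-\frac{3}{|x|}w_i'^2-\tfrac13\beta_i\zeta_i'w_i .
$$

Since $V(1)=1/6$, there is a fixed radius at which $e_i<-1/12$ for large $i$, and inside which $w_i>0$. As long as $w_i$ stays positive, $\zeta_i$ decreases. So $e_i$ can increase by at most $\frac23\beta_i\zeta_i(0)w_i(0)$, which tends to zero because $z_0=0$. But $e_i\ge0$ at the first zero of $w_i$, or at infinity if there is no zero. This contradiction proves the claim.

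The estimate

$$
|w_i(x)|\le\int_{|k|\le\delta}\hat w_i+C\sup_{t\ge\delta|x|}|j(t)|
$$

now shows that the $w_i$ decay uniformly. In the identity $S_i=w_iK_{\beta_i}S_i$, the contribution of large $|x|$ can thus be absorbed into the left-hand side. This bounds $\sup\langle x\rangle^3|S_i|$. Elliptic regularity and $S_i=w_i^2$ then bound $S_i$ in $Y^3_6$, so a subsequence converges in $Y$. If $\beta=0$, the limit is $Q^2$ by uniqueness.

*Continuation.* We use the analytic continuation theorem of Dancer, Buffoni and Toland [16], in the form given in Theorem 6.1 of Ref. [17].

> Let $\mathcal G(S,\beta)$ be real analytic on $\mathcal U\times(0,1)$, with $\mathcal U$ open in a Banach space, and let $\partial_S\mathcal G$ be Fredholm of index zero at the zeros of $\mathcal G$. Suppose that a continuous curve of zeros $\mathcal C_0$, parametrized by $0<\beta<\beta_*$, tends to a point of $\partial\mathcal U$ as $\beta\to0$, and that $\partial_S\mathcal G$ is invertible along it. Then $\mathcal C_0$ lies on a continuous curve of zeros $(S(s),\beta(s))$, $0<s<\infty$. This curve has an analytic reparametrization near each point, and it lies outside $\mathcal C_0$ for large $s$. Moreover, either
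> $$\|S\|+\operatorname{dist}(S,\partial\mathcal U)^{-1}+\operatorname{dist}(\beta,\{0,1\})^{-1}\to\infty\quad\text{as }s\to\infty,$$
> or this quantity is bounded along a sequence $s_i\to\infty$ for which $S(s_i)$ has no convergent subsequence.

We apply this to (9), taking for $\mathcal U$ the radial part of $Y$ with the point $Q^2$ removed. That point is not a solution for $\beta>0$, because then $\hat w(0)=0$.

All solutions on the curve are positive. Compactness excludes the second alternative, and shows that the first can hold only if $\beta(s)\to0$ or $\beta(s)\to1$. If $\beta(s)\to0$, then $S(s)\to Q^2$ and the curve returns to $\mathcal C_0$, which is impossible. Hence $\beta(s)\to1$.

Along the curve, $1-2wK_\beta$ is a locally analytic Fredholm family on $Y$ that is invertible on $\mathcal C_0$. Its non-invertible points are therefore isolated. The interval $(0,3/4]$ is covered by $\mathcal C_0$ together with a compact piece of the curve.

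Therefore, **Eq. (9) has a positive nondegenerate solution for every $\beta\in(0,3/4)$ outside a finite set $\mathcal E$.**

### B. Solutions at finite cubic coupling

Fix $\beta\in(0,3/4)\setminus\mathcal E$. With $a=|x|$, we consider

$$
g=\frac{da^2}{N}+a^2d\Omega_3^2,\qquad N=1-\theta a^2c,\qquad c(x)=-\frac13\int_0^1w(tx)\,t^3dt.\tag{15}
$$

This metric is regular at the origin. Its scalar curvature is $3\theta a^{-3}(a^4c)'=-\theta w$, as (4) requires. For $w=K_\beta S$ we have $\zeta'=3ac$ and

$$
\Box w=N\Delta w+\theta\,(c+w/6)\,aw'.\tag{16}
$$

We define $q$ by the second equation in (4). The radial component of (5) is then

$$
\frac{Nq'}{a}=(\beta+\theta q)c+\frac\theta6(V+qw)-\frac\theta{12}Nw'^2.\tag{17}
$$

Since $N>0$, the Bianchi identity shows that (17) implies the angular components. Integrating (17) from infinity gives $q=\beta\zeta/3-\theta\int_a^\infty tJ(t)\,dt$, where

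$$
J=\frac1N\Big[\tfrac13\beta a\zeta'c+qc+\tfrac16(V+qw)\Big]-\tfrac1{12}w'^2 .
$$

The whole system is thus equivalent to

$$
S=(K_\beta S)^2+\theta\Big[-a^2c\,\Delta w+(c+w/6)\,aw'+\int_a^\infty tJ(t)\,dt\Big].\tag{18}
$$

By (10), the functions $w$, $c$ and $\beta\zeta$ are bounded in $Y^4_3$, while $q$ is bounded in $Y$ and $J$ in $Y_5^2$. For small $\theta$, the bracket in (18) is therefore an analytic map of the radial part of $Y$ into itself. It is bounded with its derivatives on bounded sets, uniformly in $\beta$.

The implicit function theorem now gives a solution, analytic in $\theta$, for $|\theta|<2\epsilon(\beta)$. For small $\beta$ the number $\epsilon$ can be taken constant, because the argument is then a uniform perturbation of $Q^2$. After decreasing $\epsilon$, we still have $1<w(0)\le C$, and the origin is still the only maximum of $|w|$, with negative definite Hessian.

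For fixed $\beta>0$, the right-hand side of (18) maps $Y^2_\sigma$ analytically into $Y^2_{2\sigma-2}$, as one sees by using $c=\zeta'/(3a)$. Iterating from $\sigma=3$, we find that the solution is analytic in $\theta$ with values in every $Y_\sigma^2$. Equations (17) and (4) then improve the regularity of $q$ and $w$ in turn. Hence $w$, $q$ and $N-1$ are smooth and rapidly decaying.

It remains to check that $F>0$. This is not automatic, since $\eta=\theta/\beta$ may be very large. In the variable $s$ defined by $ds=a\,da/\sqrt N$ and $s(0)=0$, the traceless part of (5) is

$$
F_{ss}-\theta\frac{c'}{a}F=\frac{\beta\eta^2}{2}w_s^2.\tag{19}
$$

Let $F_0(s)=1+\frac12\beta\eta^2\int_s^\infty(t-s)\,w_t^2\,dt$. This function is nonincreasing and at least one. Since $ac'=-4c-w/3$, the integral $\int s\,|c'/a|\,ds$ is uniformly bounded. Integrating (19) twice from infinity gives

$$
|F-F_0|\le C|\theta|\,F_0\,\sup(|F|/F_0).
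$$

Thus $F\ge1/2$ once $\epsilon$ is small enough. The required smallness is again uniform for small $\beta$.

Finally, introduce the odd change of coordinates $x\mapsto y$ given by

$$
|y|=a\exp\Big[-\int_a^\infty(N^{-1/2}-1)\,\frac{dt}{t}\Big].
$$

It makes the metric conformally flat. Therefore, **for $|\theta|<2\epsilon$ the system (7) has a smooth $O(4)$-invariant solution $(\gamma_*,\Phi_*)$, with $\gamma_*=P\,dy^2$ and with $P-1$ and $\Phi_*$ rapidly decaying.**

### C. Nondegeneracy analysis

Given a reference metric $\gamma_0$, we fix the gauge by DeTurck's method [18]. We set $X^\lambda=\gamma^{\mu\nu}\big(\Gamma^\lambda_{\mu\nu}(\gamma)-\Gamma^\lambda_{\mu\nu}(\gamma_0)\big)$ and

$$
\mathcal F(\gamma,\Phi)=\Big(-2\,\mathrm{Ric}(\gamma)+2\mathcal S+\mathcal L_X\gamma,\ \ \Delta_\gamma\Phi-A\Phi-\mathcal N\Big).\tag{20}
$$

If $\mathcal F=0$, the scalar equations and the Bianchi identity imply

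$$
B_\gamma X\equiv\nabla^\mu\nabla_\mu X+\mathrm{Ric}(X)=0.\tag{21}
$$

We use the following norms, built from a weight $\rho\ge1$ which for now is $\langle y\rangle$.

- For tensors, $\|h\|_{j,\nu}$ is the supremum of $\rho^\nu$ times the scale-invariant $C^{j,1/2}$ norm on balls of radius proportional to $\rho$.
- For scalars, we take the supremum of $\rho^4$ times the $C^{j,1/2}$ norm on unit balls.

Perturbations $u=(h,\varphi)$ belong to the space $\mathcal X$ with $j=2$ and $\nu=3/4$. The values of $\mathcal F$ belong to the space $\mathcal X'$ with $j=0$ and $\nu=11/4$. Vector fields are measured in the same way as $h$.

Let $L_*$ be the linearization of $\mathcal F$ at $(\gamma_*,\Phi_*)$, with $\gamma_0=\gamma_*$, and let $B_*=B_{\gamma_*}$. We restrict both to fields invariant under $y\mapsto-y$.

The operator $PL_*$ equals $(\Delta,\Delta-A)$ plus a first-order operator with rapidly decaying coefficients. The former is invertible and the latter is compact. So $L_*$ is Fredholm of index zero, and the same holds for $B_*$. In the coordinates $x$, both operators depend analytically on $\theta$.

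At $\theta=0$ we have $B_*=\Delta$, which is invertible. An element $(h,\dot\psi,\dot w)$ of the kernel of $L_*$ satisfies $\Delta h=0$, so $h=0$. Its scalar part then solves the linearization of (8). This means that $\dot S=2w\dot w$ satisfies $\dot w=K_\beta\dot S$, and hence $\dot S=2wK_\beta\dot S$. By Subsection II A, $\dot S=0$, so the kernel is trivial.

By the analytic Fredholm theorem, **$L_*$ and $B_*$ are invertible for all but finitely many $\theta\in[-\epsilon,\epsilon]$.** From now on we fix one such $\theta\ne0$.

## III. Black hole solutions

The Euclidean Schwarzschild metric

$$
\gamma_m=f\,d\tau^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=1-\frac{2m}{r},\qquad\tau\sim\tau+8\pi m,\tag{22}
$$

is smooth on $\mathcal M=\mathbb R^2\times S^2$. Translations and reflections of $\tau$ act as $O(2)$ on the first factor, and the horizon is their fixed sphere.

Choose $n\ge2$ equally spaced points $p_1,\dots,p_n$ on the equator of the horizon. Let $D_n\subset SO(3)$ be the dihedral group that permutes them. All fields below are invariant under $G=O(2)\times D_n$. Two properties of this group matter:

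- $D_n$ fixes no nonzero vector of $\mathbb R^3$.
- The stabilizer of each $p_j$ contains an element that acts as $-1$ on the tangent space.

They remove, respectively, the translations of the black hole and those of the localized solutions.

We will place a copy of $(\gamma_*,\Phi_*)$ at each $p_j$ and correct the error. The scheme of weighted estimates is the usual one for gluing Einstein metrics [19]; see Ref. [20] for a recent static construction in GR with a cosmological constant. Constants may depend on the couplings and on $n$, but not on $m$.

### A. Deviations from the Schwarzschild solution

Let $\Delta_L=\nabla^\mu\nabla_\mu+2\,\mathrm{Rm}$ be the Lichnerowicz operator of $\gamma_m$. We first show that a smooth $G$-invariant solution of $\Delta_Lh=0$ with $h=O(r^{-3/4})$ vanishes.

The trace and divergence of $h$ are harmonic and decay, so they vanish by the maximum principle. Thus $h$ solves the linearized Einstein equations. We treat each spherical harmonic component separately. There is no component with $\ell=1$, because $D_n$ fixes no vector.

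For $\ell\ge2$, we pass to the Regge–Wheeler gauge [21]. The required vector field $\xi$ is an explicit expression in $h$ and its first derivatives, covariant on the $\mathbb R^2$ factor [22]. It is therefore smooth and $O(r^{1/4})$.

For odd parity, the reflection of $\tau$ removes one of the two remaining amplitudes. The static field equation for the other is $(\ell-1)(\ell+2)h_1=0$. For even parity, the standard static equations [21,23] give

$$
h-\mathcal L_\xi\gamma_m=\Big[H\Big(\frac{dr^2}{f}-f\,d\tau^2\Big)+Kr^2d\Omega^2\Big]Y_\ell,
$$

$$
H''+\Big(\frac2r+\frac{f'}{f}\Big)H'=\Big(\frac{\ell(\ell+1)}{r^2f}+\frac{f'^2}{f^2}\Big)H,\qquad K'=H'+\frac{f'}{f}H.\tag{23}
$$

A smooth, rotation-invariant, traceless tensor on $\mathbb R^2$ vanishes at the origin, so $H(2m)=0$. Since $H$ also decays, the maximum principle gives $H=0$. Then $K$ is constant, and it vanishes by decay.

For $\ell=0$, let $s$ be the proper distance from the horizon, and remove $h_{ss}$ with $\xi=\frac12\big(\int_0^sh_{ss}\big)\partial_s$. For a metric $ds^2+U^2d\tau^2+r^2d\Omega^2$, the vacuum equations give

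$$
r_s=\lambda U,\qquad r(1-r_s^2)=2m,
$$

with $\lambda$ and $m$ constant. On the horizon they give $\lambda U_s=1/(4m)$. We linearize about $\lambda=1$.

Since $\delta U\to0$ and $\delta r=O(r^{1/4})$, we have $\delta\lambda=0$. Smoothness gives $\delta U_s(0)=0$, so $\delta m=0$. The second equation then makes $\delta r$ proportional to $U$. As $\delta r$ is even in $s$ and $U$ is odd, $\delta r=\delta U=0$.

In every case, then, $h=\mathcal L_\xi\gamma_m$, where $\xi=O(r^{1/4})$ is $O(2)$-invariant and has $\ell\neq1$. Since $h$ is transverse and traceless, $\nabla^\mu\nabla_\mu\xi=0$. Hence $Z(r)^2=\int_{S^2}|\xi|^2d\Omega$ is subharmonic.

Because $\ell\ne1$, the Cartesian components of $\xi$ have zero mean on each sphere. The Poincaré inequality on $S^2$ then gives

$$
\Delta_{\gamma_m}Z\ge\big(2-o(1)\big)\frac{Z}{r^2}
$$

for large $r$, wherever $Z>0$. Comparing $Z$ with the supersolution $\delta\,r^{1/2}+Cr^{-1/2}$ and letting $\delta\to0$, we see that $Z\to0$ at infinity. The maximum principle gives $\xi=0$, and so $h=0$.

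We next turn this into an estimate that is uniform in $m$. For $m=1$, choose a $G$-invariant function $d$ that is smooth and positive away from the $p_j$, equals the distance to $p_j$ near $p_j$, and equals $r$ for large $r$. For general $m$, rescale it as a length.

Put $\rho=(1+d^2)^{1/2}$ and define the norms as in Subsection II C. Where the $\tau$ circle is short compared with $\rho$, balls are lifted to the covering space. The curvature is $O(m/r^3)=O(\rho^{-2})$, so Schauder estimates in these norms are uniform in $m$.

Let $\chi$ be a cutoff function of $d/m$, equal to one near the $p_j$ and supported in small disjoint balls around them. For $\nu=3/4$,

$$
-\Delta_{\gamma_m}r^{-\nu}=\nu(1-\nu)r^{-\nu-2}+2m\nu^2r^{-\nu-3}.
$$

Where $d/m$ is small,

$$
-\Delta_{\gamma_m}\rho^{-\nu}=\nu\rho^{-\nu-4}\big[4+(2-\nu)d^2\big]+O(d^2/m^2)\,\rho^{-\nu-2}.
$$

Hence, for a large constant $C_1$, the function $\mathsf b=\chi\rho^{-\nu}+C_1r^{-\nu}$ satisfies

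$$
0<\mathsf b\le C\rho^{-\nu},\qquad-\Delta_{\gamma_m}\mathsf b\ge C^{-1}\rho^{-\nu-2}.\tag{24}
$$

We solve Dirichlet problems on an exhaustion of $\mathcal M$, using Kato's inequality and this barrier. It follows that $\nabla^\mu\nabla_\mu$ has a uniformly bounded inverse on vector and tensor fields. The same holds for $\Delta_{\gamma_m}-A$. Here we diagonalize $A$ and use the barrier $(D+\rho)^{-4}$, with $D$ large. This is where $\beta<3/4$ is needed.

The curvature term in $\Delta_L$ is compact, so $\Delta_L$ has index zero. Suppose that there are $m_i\to\infty$ and $h_i$ with $\|h_i\|_{2,3/4}=1$ and $\|\Delta_Lh_i\|_{0,11/4}\to0$. Rescale to unit mass and multiply by $m_i^{3/4}$. A subsequence converges away from the $p_j$ to a solution of $\Delta_Lh=0$ with $|h|\le Cd^{-3/4}$.

Such singularities are removable in four dimensions, so $h=0$ by the preceding argument. The factor $\rho^2m/r^3$ is small both for $\rho\ll m$ and for $\rho\gg m$. Hence $\|\mathrm{Rm}\,h_i\|_{0,11/4}\to0$. This contradicts the uniform estimate for $\nabla^\mu\nabla_\mu$.

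Therefore, **for large $m$, the operator $L_0=(\Delta_L,\Delta_{\gamma_m}-A):\mathcal X\to\mathcal X'$ has a uniformly bounded inverse.**

### B. Nonlinear solutions

Using geodesic normal coordinates $y$ about each $p_j$, define

$$
\gamma_0=P_0\gamma_m,\qquad P_0=1+\chi(P-1),\qquad\Phi_0=\chi\Phi_*.\tag{25}
$$

We take $\gamma_0$ as the reference metric in (20). In these coordinates $\gamma_m=dy^2+O(|y|^2/m^2)$, with the corresponding derivative estimates. Since $\gamma_m$ is Ricci flat, every term of $\mathcal F(\gamma_0,\Phi_0)$ contains a rapidly decaying factor. These terms would cancel exactly if $\gamma_m$ were flat and $\chi=1$. Consequently,

$$
\|\mathcal F(\gamma_0,\Phi_0)\|_{\mathcal X'}\le Cm^{-2}.\tag{26}
$$

The linearization $L$ of $\mathcal F$ at (25) satisfies

$$
P_0L=L_0+\mathcal K,
$$

where $\mathcal K$ is a first-order operator whose coefficients decay rapidly in $\rho$, uniformly in $m$. In particular, $L$ has index zero.

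Suppose that $m_i\to\infty$, $\|u_i\|_{\mathcal X}=1$ and $\|Lu_i\|_{\mathcal X'}\to0$. Near each $p_j$, a subsequence converges in $C^2$ on bounded sets to an element of the kernel of $L_*$. The limit is invariant under $y\mapsto-y$, so it vanishes by Subsection II C.

The decay of the coefficients then gives $\|\mathcal Ku_i\|_{\mathcal X'}\to0$. Hence $\|L_0u_i\|_{\mathcal X'}\to0$, contrary to Subsection III A. Thus $L^{-1}$ exists and is uniformly bounded for large $m$. The same argument, with $B_*$ and $\nabla^\mu\nabla_\mu$ in place of $L_*$ and $L_0$, gives a uniformly bounded inverse for $B_{\gamma_0}$.

The second derivative of $\mathcal F$ is uniformly bounded on a fixed small ball of $\mathcal X$. Indeed, the nonlinear terms in the metric equation have the weight of $h\nabla^2h$, $(\nabla h)^2$ or $\varphi^2$, or contain a rapidly decaying factor. Those in the scalar equations contain a factor of $\varphi$ or $\Phi_0$, possibly differentiated. The map

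$$
u\mapsto u-L^{-1}\mathcal F\big((\gamma_0,\Phi_0)+u\big)
$$

is therefore a contraction on a smaller fixed ball. By (26), its fixed point gives a solution of $\mathcal F=0$ with

$$
(\gamma,\Phi)=(\gamma_0,\Phi_0)+u,\qquad\|u\|_{\mathcal X}\le Cm^{-2}.\tag{27}
$$

The solution is smooth by elliptic regularity. After rescaling to a fixed manifold, the contraction depends continuously on $m$, and so does its fixed point.

The gauge vector $X$ is $O(\rho^{-7/4})$ and satisfies (21). By Schauder estimates it has finite norm $\|X\|_{2,3/4}$. Since $B_\gamma-B_{\gamma_0}=O(m^{-2})$ in operator norm, $B_\gamma$ is invertible for large $m$. Hence $X=0$.

Therefore, **$(\gamma,\Phi)$ solves (7), and $g=e^{-\eta\psi}\gamma$ solves the Euclidean field equations of the action (1).**

### C. Mass and curvature

Invariance under $O(2)$ means that $\gamma=U^2d\tau^2+\gamma^{(3)}$, with $U>0$ outside the horizon and with nothing depending on $\tau$. Setting $\tau=it$ gives a static Lorentzian solution. It is asymptotically flat by (27).

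The system (7) is elliptic and analytic in harmonic coordinates, so its solutions are analytic. Let $(y_1,y_2)$ be coordinates normal to the horizon sphere. By invariance, they enter the fields only through $y_1^2+y_2^2$, its differential, and $dy_1^2+dy_2^2$. The substitution $y_2=iT$ thus extends the Lorentzian solution analytically across a bifurcate Killing horizon. The period of $\tau$ fixes its surface gravity to be $1/(4m)$.

The $\tau\tau$ component of (6) is $\Delta^{(3)}U=\frac12\beta\eta^2UW$. Integrating it over a static slice gives the Komar mass,

$$
4\pi M=\frac{\mathcal A}{4m}+\frac{\beta\eta^2}{16\pi m}\int_{\mathcal M}W\,d\mathrm{vol}_\gamma,
$$

where $\mathcal A$ is the horizon area in the metric $\gamma$. The two frames have the same mass, because $F-1$ and its derivative are $O(r^{-4})$.

Equations (25) and (27) give $\mathcal A=16\pi m^2+O(1)$ and $|W|\le C\rho^{-8}$. Hence

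$$
M=m+O(1/m).\tag{28}
$$

Since $M$ is continuous in $m$, it takes every sufficiently large value.

Restoring units in (4), we have

$$
R=-\frac{\kappa_0}{\alpha_0}\,w,\qquad w=\chi w_*+O(m^{-2}\rho^{-4})\quad\text{in }C^2 .
$$

Each $p_j$ is a critical point of $w$ by symmetry. The function $|w_*|$ has a unique maximum, which is nondegenerate and satisfies $1<w_*(0)\le C$. For large $m$, the function $|R|$ therefore attains its maximum exactly at $p_1,\dots,p_n$, and (2) holds.

The integer $n$ counts the connected components of the region where $|R|$ is sufficiently close to its supremum, so it is an isometry invariant. Since $R$ is not constant on the horizon, the solution is not spherically symmetric.

Finally, an axial Killing field would be tangent to the horizon sphere and would vanish at every $p_j$. A nonzero Killing field on a two-sphere has only two zeros. For $n\ge3$ the field would therefore vanish on the horizon sphere, and hence on the whole static slice. This completes the proof of the theorem.

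## IV. Final comments

We have shown that the gravity (1) has non-Schwarzschild vacuum black holes, and that they are not restricted to microscopic sizes. At fixed couplings they exist for every large mass, and the number of distinct solutions of mass $M$ tends to infinity with $M$. Because $\epsilon$ is constant for small $\beta_0$, the admissible couplings come arbitrarily close to the $R+R^2$ model.

These results are consistent with the integral identity of Ref. [3]. For $\alpha_0<0$, our solutions exceed its curvature threshold, and by (2) they do so only by a bounded factor. What fails is the step from large curvature to a small horizon. The curvature peaks have a size independent of the mass, and they can sit on a horizon of any sufficiently large radius. Away from them, Eq. (27) shows that the geometry is very close to Schwarzschild.

Several limitations should be kept in mind. We have not computed $\epsilon$ or the finite exceptional sets, and we do not know whether those sets are empty. Our argument does not cover $|\alpha_0|<\beta_0/\epsilon$, and in particular it does not cover $\alpha_0=0$. It also does not decide whether spherically symmetric non-Schwarzschild black holes can be arbitrarily large.

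The theorem concerns exact solutions of (1). At the peaks, terms of still higher order in an effective action need not be negligible. Moreover, the theory contains a ghost scalar, and we make no claim about dynamical stability. The stability of these black holes and their extension to rotating ones remain open.
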